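\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\boldsymbol}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Perfect plasticity versus damage in arbitrary dimension]{Perfect plasticity versus damage in arbitrary dimension: effective compliance, flow rule and a criterion for plasticity}
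\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasi-static brittle damage evolutions of Francfort and Garroni when the damaged phase has stiffness of order $\e$ and the toughness is of order $1/\e$. The static limit $\e\searrow0$ is Hencky plasticity, while Bonhomme proved that in dimension one the evolutions converge to a damage model. We pass to the limit in every dimension. In linearized elasticity with arbitrary Hooke laws, the limit is a damage evolution whose internal variable is a non-decreasing tensor-valued compliance measure. In the scalar (antiplane) case we also prove strong convergence of the stresses, absolute continuity in time, a threshold law and an anisotropic flow rule. In that case the limit is perfectly plastic if and only if its stress solves the static Hencky problem at all times, which for affine boundary data is an explicit condition on the loading. Two features of the one-dimensional theory are shown to fail in the plane: a monotone proportional loading need not lead to plasticity, and in elasticity damage may grow while the limit stress stays strictly inside the yield surface.
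\end{abstract}

\maketitle

\section{Introduction}

\subsection{Concentration of damage and variational evolutions}
The $\Gamma$-limit of a family of energies does not in general determine the limit of the associated rate-independent evolutions. Sufficient conditions are given in \cite{MRS}, and \cite{BCGS} exhibits a failure in the homogenization of damage. We are concerned with this question for the brittle damage model of Francfort and Marigo \cite{FM}, in which a sound material with Hooke law $A_1$ may irreversibly turn into a weaker one, at a cost proportional to the damaged volume. Relaxed quasi-static evolutions were constructed by Francfort and Garroni \cite{FG}, and related to threshold criteria in the scalar case by Garroni and Larsen \cite{GL}.

Let the weak material have Hooke law $\e A_0$ and let the cost per unit volume be $\kappa/\e$. Babadjian, Iurlano and Rindler \cite{BIR} proved, for isotropic materials in dimensions two and three, that the static energies $\Gamma$-converge to an energy of Hencky plasticity. They asked what becomes of irreversibility in this limit. Bonhomme \cite{B} answered the question for a one-dimensional bar. The limit is a threshold damage model whose compliance is a measure \cite[Theorem 1.1]{B}. It is an evolution of perfect plasticity exactly when the modulus of the imposed elongation never decreases after exceeding the elastic limit \cite[Theorem 1.2]{B}. The later works on this scaling and on its dual that we know of, such as \cite{B2,AIR}, are static. To our knowledge, the evolution problem has remained open in every dimension $N\geq2$.

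\subsection{Motivation and results}
The analysis of \cite{B} uses two facts which are special to a bar: the stress is constant in space, and the stiffness of a mixture is determined by its volume fraction. For $N\geq2$, the stress may oscillate, the compliance may both oscillate and concentrate, and the limit stress is only a bounded function, which has to be multiplied by a singular measure. Our aim is to extend both theorems of \cite{B} to this situation.

Let $\Om\subset\R^N$, $N\ge1$, be a bounded Lipschitz domain with outer normal $\nu_\Om$. We treat two cases with one notation.
\begin{itemize}[leftmargin=*]
\item \emph{Vectorial case.} Displacements are $\R^N$-valued, $\EE=\mathbb M^{N\times N}_{\rm sym}$, $Eu=(Du+Du^T)/2$, and $a\odot\nu$ is the symmetric tensor product. The Hooke laws $A_0,A_1$ are arbitrary symmetric positive definite operators on $\EE$.
\item \emph{Scalar case.} Displacements are real-valued, $\EE=\R^N$, $Eu=Du$, $a\odot\nu=a\nu$ for $a\in\R$, and $BD$ stands for $BV$. Here $A_i=a_i\,{\rm Id}$ with $a_i>0$.
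\end{itemize}
The scalar product of $\EE$ is written $\xi:\eta$ (or $\xi\cdot\eta$ in the scalar case), and that of $L^2(\Om;\EE)$ is written $\la\cdot,\cdot\ra$. For $\nu\in\mathbb S^{N-1}$, define the symmetric operator $B(\nu)\geq0$, the function $G$ and the compact convex set $K$ by
\begin{gather*}
B(\nu)\eta:\eta=\max_a\big\{2\eta:(a\odot\nu)-A_0(a\odot\nu):(a\odot\nu)\big\},\\
G(\eta)=\max_{\nu}B(\nu)\eta:\eta,\qquad K=\{\eta\in\EE: G(\eta)\leq2\kappa\}.
\end{gather*}
This is the yield set found in \cite{BIR}. In the scalar case $B(\nu)=\nu\otimes\nu/a_0$, and $K$ is the closed ball of radius
\[
k:=\sqrt{2\kappa a_0}.
\]
We prescribe on $\partial\Om$ a displacement $w\in AC([0,T];H^1(\Om))$. Let $\K$ be the set of divergence-free fields in $L^2(\Om;K)$. The \emph{Hencky stress} $\sigma_{\rm H}(t)$ is the unique maximizer in
\begin{equation}\label{eq:hencky}
\F(t):=\max_{\tau\in\K}\Big\{\la\tau,Ew(t)\ra-\tfrac12\la A_1^{-1}\tau,\tau\ra\Big\}.
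\end{equation}

For each small $\e>0$, let $(u_\e,\Theta_\e,A_\e)$ be any Francfort--Garroni evolution (Definition \ref{def:FG}). Here $\Theta_\e$ is the proportion of sound material, $A_\e$ is the homogenized stiffness, and $\sigma_\e=A_\e Eu_\e$ is the stress. In the following statement, the product of a measure and a stress is the limit of the products obtained by regularizing the stress. \emph{Admissible} measures are those for which this limit exists (Definition \ref{def:product}).

\begin{thm}\label{thm:general}
There are a sequence $\e\searrow0$ and maps $u,\sigma,\mu$ such that, for all $t\in[0,T]$,
\begin{gather*}
u_\e(t)\wto u(t)\ \text{ weakly* in }BD(\Om),\qquad \sigma_\e(t)\wto\sigma(t)\ \text{ weakly in }L^2(\Om;\EE),\\
\e^{-1}(1-\Theta_\e(t))\LL^N\wto\mu(t)\ \text{ weakly* in }\M(\Ob).
\end{gather*}
Set $e=A_1^{-1}\sigma$, and define $p(t)\in\M(\Ob;\EE)$ by
\[
p=Eu-e\LL^N\ \text{ in }\Om,\qquad p=(w-u)\odot\nu_\Om\,\mathcal H^{N-1}\ \text{ on }\partial\Om.
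\]
There are admissible measures $M(t)$ on $\Ob$, with values in the non-negative symmetric operators on $\EE$, such that the following hold for all $t\in[0,T]$.
\begin{enumerate}[label=\roman*.,leftmargin=*]
\item Equilibrium and Stress Constraint: $\sigma(t)\in\K$.
\item Irreversibility: $\mu$ and $M$ are non-decreasing in time.
\item Compliance Bound: $M(t)\eta:\eta\leq G(\eta)\mu(t)$ for all $\eta\in\EE$.
\item Constitutive Equation: $p(t)=M(t)\sigma(t)$. Thus $Eu(t)=c(t)\sigma(t)$ in $\Om$, with the effective compliance $c(t)=A_1^{-1}\LL^N+M(t)$.
\item Energy Balance: the total energies $\E_\e(t)$ converge to
\[
\E(t):=\frac12\big(c(t)\sigma(t):\sigma(t)\big)(\Ob)+\kappa\mu(t)(\Ob)=\F(0)+\int_0^t\la\sigma,E\dot w\ra\,ds.
\]
\item Initial State: $\sigma(0)=\sigma_{\rm H}(0)$ and $M(0)\sigma(0):\sigma(0)=2\kappa\mu(0)$.
\end{enumerate}
\end{thm}

In the scalar case we identify the law which governs the growth of $M$.

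\begin{thm}\label{thm:scalar}
In the scalar case, the following hold in addition.
\begin{enumerate}[label=\roman*.,leftmargin=*,start=7]
\item For all $t$, $\mu(t)=a_0\tr M(t)$ and $\sigma_\e(t)\to\sigma(t)$ strongly in $L^2(\Om;\R^N)$.
\item The maps $u$, $\sigma$ and $(p,\mu,M)$ are absolutely continuous on $[0,T]$ for the $BV$, $L^2$ and total variation norms respectively.
\item Griffith Evolution Law and Flow Rule: for a.e.\ $t$, all $K$-valued regularizations of $\sigma(t)$ converge strongly in $L^2(\dot\mu(t))$ to the same field $\tilde\sigma(t)$, and
\[
\big(2\kappa a_0-|\tilde\sigma(t)|^2\big)\,\dot\mu(t)=0,\qquad
\dot c(t)=\frac{\tilde\sigma(t)\otimes\tilde\sigma(t)}{2\kappa a_0^2}\,\dot\mu(t)\quad\text{on }\Ob.
\]
\end{enumerate}
\end{thm}

For $N=1$ the stress is constant, $M=\mu/a_0$, and we recover \cite[Theorem 1.1]{B}. For $N\geq2$ the limit material is anisotropic although both phases are isotropic. Flow rules of this form for the compliance have been postulated in the mechanics of concrete, notably by Ortiz \cite{O}.

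We next compare the scalar limit with perfect plasticity. In view of i and of the definition of $p$, the triple $(u,e,p)$ is a quasi-static evolution of perfect plasticity, in the sense of \cite{DMDSM,B}, if and only if
\begin{equation}\label{eq:plast}
\frac{a_1}2\|e(t)\|_{L^2}^2+k\,\mathcal V(p;0,t)=\frac{a_1}2\|e(0)\|_{L^2}^2+\int_0^t\la\sigma,\nabla\dot w\ra\,ds\quad\text{for all }t,
\end{equation}
where $\mathcal V$ is the variation in time for the total variation norm. The \emph{Prandtl--Reuss stress} $\sigma_{\rm PR}:[0,T]\to\K$ is the unique absolutely continuous solution (see \cite{Mo}) of
\begin{equation}\label{eq:PR}
\sigma_{\rm PR}(0)=\sigma_{\rm H}(0),\qquad \la\nabla\dot w-\dot\sigma_{\rm PR}/a_1,\tau-\sigma_{\rm PR}\ra\leq0\quad\text{for a.e. }t\text{ and all }\tau\in\K.
\end{equation}
Both $\sigma_{\rm H}$ and $\sigma_{\rm PR}$ depend only on the data.

\begin{thm}\label{thm:criterion}
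In the scalar case, the following are equivalent:
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item $(u,e,p)$ is a quasi-static evolution of perfect plasticity;
\item $\sigma=\sigma_{\rm PR}$ on $[0,T]$;
\item $\sigma=\sigma_{\rm H}$ on $[0,T]$;
\item there is a Borel map $n:\Ob\to\mathbb S^{N-1}$, independent of time, such that $a_0M(t)=n\otimes n\,\mu(t)$ and $a_0p(t)=k\,n\,\mu(t)$ for all $t$.
\end{enumerate}
If $w(t,x)=\xi(t)\cdot x+b(t)$ on $\partial\Om$, they are also equivalent to the following condition:
\begin{equation}\label{eq:radial}
\text{for all }0\leq s\leq t\leq T,\qquad a_1|\xi(s)|>k\ \Longrightarrow\ \xi(t)\in[1,\infty)\,\xi(s).
\end{equation}
\end{thm}

On an interval every boundary datum is affine, and \eqref{eq:radial} is equivalent to the condition of \cite[Theorem 1.2]{B}. Two consequences of the one-dimensional theory are false in the plane.

\begin{thm}\label{thm:examples}
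Let $N=2$.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item In the scalar case on the unit disc, there is a harmonic polynomial $h$ such that, for $w(t)=th$ and all large $T$, no limit evolution is perfectly plastic.
\item In the vectorial case with $A_i=a_i\,{\rm Id}$, there are affine boundary data, Francfort--Garroni evolutions and a time interval on which $\sigma_\e(t)$ does not converge strongly in $L^2$, $\sigma(t)$ is constant in space and interior to $K$, and $\dot\mu(t)$ is a positive multiple of $\LL^2$.
\end{enumerate}
\end{thm}

By (2), neither the strong convergence nor the Griffith law of Theorem \ref{thm:scalar} extends to elasticity.

The proofs rest on two steps. First, we define $c(t)$ by relaxing the complementary energy over a class of stress fluctuations adapted to the scaling. Second, in the scalar case, a Hashin--Shtrikman argument gives $a_0\tr M\leq\mu$, while the energy balance and the stress constraint give the opposite inequality. Theorem \ref{thm:scalar} is deduced from the resulting equality.

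\subsection{Organization of the paper}
Section \ref{sec:notation} collects the tools we use, and Section \ref{sec:FG} describes the evolutions at fixed $\e$. Theorems \ref{thm:general} and \ref{thm:scalar} are proved in Section \ref{sec:limit}, and Theorem \ref{thm:criterion} in Section \ref{sec:balance}. Section \ref{sec:ccl} contains the two examples and the questions we leave open.

\section{Notation and preliminaries}\label{sec:notation}

\noindent\textbf{Conventions.} Symmetric operators on $\EE$ are ordered as quadratic forms. We assume $\e<1$ and $\e A_0<A_1$. Constants $C$ do not depend on $\e$ or on time, $\LL^N$ is the Lebesgue measure restricted to $\Om$, $(\be_i)$ is the canonical basis of $\R^N$, and $\|\cdot\|$ is the $L^2(\Om)$ norm. We set
\[
f=Ew,\qquad\omega(s,t)=\int_s^t\|\dot f(r)\|\,dr.
\]
An absolutely continuous measure-valued map has a weak* derivative at a.e.\ time \cite[Theorem 7.1]{DMDSM}, which we denote by a dot.

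\medskip
\noindent\textbf{Functions of bounded deformation.} We use the following facts \cite{T,Ba}. The embedding $BD(\Om)\subset L^1(\Om)$ is compact. For $v\in H^1_0(\Om)$ one has $\|v\|_{L^1}\leq C\|Ev\|_{L^1}$ and $\|v\|_{H^1}\leq C\|Ev\|$. The extension by zero of $v\in BD(\Om)$ belongs to $BD(\R^N)$, and its strain on $\partial\Om$ is $-v\odot\nu_\Om\,\mathcal H^{N-1}$.

\medskip
\noindent\textbf{Product of a compliance and a stress.} Let $X=\{\tau\in L^\infty(\Om;\EE):\dv\tau\in L^\infty\}$. A \emph{regularization} of $\tau\in X$ is a sequence $(\tau^j)$ of Lipschitz fields on $\Ob$ such that $\tau^j\wto\tau$ and $\dv\tau^j\wto\dv\tau$ weakly* in $L^\infty(\Om)$.

Every $\tau\in X$ has a regularization, which can be chosen $K$-valued if $\tau$ is. Indeed, take a finite smooth partition of unity $(\varphi_i)$ on $\Ob$ and truncated open cones $\Gamma_i$ such that $x+\Gamma_i\subset\Om$ for $x\in\Ob\cap\operatorname{supp}\varphi_i$. If $\rho_i^j$ are mollifiers supported in $\Gamma_i\cap B_{1/j}$, then $\tau^j(x)=\sum_i\varphi_i(x)\int\rho_i^j(y)\tau(x+y)\,dy$ has the required properties.

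\begin{defn}\label{def:product}
A finite measure $M$ on $\Ob$, with values in the non-negative symmetric operators on $\EE$, is \emph{admissible} if for every $\tau\in X$ the measures $M\tau^j$ converge weakly* to a limit $M\tau$ which is the same for all regularizations $(\tau^j)$ of $\tau$.
\end{defn}

This definition is modelled on the stress--strain pairings of \cite{An,KT}. Suppose that $M=m\lambda$ with $\lambda\geq0$ finite and $m$ bounded. We call \emph{trace} of $\tau$ any weak* limit $\hat\tau$ in $L^\infty(\lambda)$ of a regularization of $\tau$. Traces exist by compactness, and admissibility means that $m\hat\tau$ does not depend on the choice of the trace. In that case
\[
M\tau=m\hat\tau\,\lambda\qquad\text{and}\qquad M\tau:\tau':=(m\hat\tau:\hat\tau')\,\lambda
\]
are well defined for $\tau,\tau'\in X$. The second measure is the weak* limit of $(M\tau):\tau'^j$, so it does not depend on $\lambda$ either. A Lipschitz field is a trace of itself. For a $K$-valued field we always choose a $K$-valued trace.

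\medskip
\noindent\textbf{Homogenization.} Given a field of Hooke laws $A\geq\e A_0$ and $\theta\in L^\infty(\Om;[0,1])$, let $\G_\theta(\e A_0,A)$ be the set of $H$-limits of mixtures of $\e A_0$ and $A$ in proportions $\theta$ and $1-\theta$. Membership of this set is a pointwise condition: $A'$ belongs to it if and only if, for a.e.\ $x$, $A'(x)$ is a limit of periodic composites of $\e A_0$ and $A(x)$ with proportion $\theta(x)$ (see \cite{A,FG,R}).

Let $\mathcal B$ be the convex hull of $\{B(\nu):\nu\in\mathbb S^{N-1}\}$, which is compact. For $A>\e A_0$, $\theta\in[0,1]$ and $B\in\mathcal B$, put
\begin{equation}\label{eq:lam}
L_\e(A;\theta,B)=\e A_0+(1-\theta)\Big[(A-\e A_0)^{-1}+\frac\theta\e B\Big]^{-1}.
\end{equation}
We use three classical pointwise facts; see also \cite{A,AK}.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item \emph{Elementary bounds.} If $A'\in\G_\theta(\e A_0,A)$, then $\e A_0\leq A'\leq A$ and $(A')^{-1}\leq\theta(\e A_0)^{-1}+(1-\theta)A^{-1}$.
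\item \emph{Lamination formula} \cite{FMu}. One has $L_\e(A;\theta,B)\in\G_\theta(\e A_0,A)$.
\item \emph{Optimality of laminates} \cite{Av}. If $A'\in\G_\theta(\e A_0,A_1)$, then $A'\geq L_\e(A_1;\theta,B)$ for some $B\in\mathcal B$.
\end{enumerate}

\section{The brittle damage evolutions of Francfort and Garroni}\label{sec:FG}

\begin{defn}\label{def:FG}
A \emph{Francfort--Garroni evolution} consists of $u_\e(t)\in w(t)+H^1_0(\Om)$, $\Theta_\e(t)=1-\theta_\e(t)\in L^\infty(\Om;[0,1])$ and $A_\e(t)\in\G_{\theta_\e(t)}(\e A_0,A_1)$, for $t\in[0,T]$, with the four properties below. We write
\[
\sigma_\e=A_\e Eu_\e,\qquad\E_\e=\frac12\la\sigma_\e,Eu_\e\ra+\frac\kappa\e\int_\Om\theta_\e\,dx.
\]

\noindent\textbf{Initial Minimality:} $\E_\e(0)\leq\frac12\la A'Ev,Ev\ra+\frac\kappa\e\int_\Om\theta\,dx$ for all $v\in w(0)+H^1_0(\Om)$, $\theta\in L^\infty(\Om;[0,1])$ and $A'\in\G_\theta(\e A_0,A_1)$.

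\smallskip
\noindent\textbf{Monotonicity:} $A_\e$ and $\Theta_\e$ are non-increasing in time.

\smallskip
\noindent\textbf{One-sided Minimality:} for all $t$, $v\in w(t)+H^1_0(\Om)$, $\theta\in L^\infty(\Om;[0,1])$ and $A'\in\G_\theta(\e A_0,A_\e(t))$,
\begin{equation}\label{eq:onesided}
\frac12\la\sigma_\e(t),Eu_\e(t)\ra\leq\frac12\la A'Ev,Ev\ra+\frac\kappa\e\int_\Om\theta\,\Theta_\e(t)\,dx.
\end{equation}

\noindent\textbf{Energy Balance:} $\E_\e(t)=\E_\e(0)+\int_0^t\la\sigma_\e,\dot f\ra\,ds$ for all $t$.
\end{defn}

Such evolutions exist by \cite[Theorem 2 and Remark 5]{FG}; see also \cite{GL} for the scalar case. We use nothing about their construction. We do not know a uniform pointwise bound on $\sigma_\e$, but the following substitute is enough. As in \cite{GL}, it comes from testing minimality with laminates.

\begin{prop}\label{prop:polar}
For all $t$, $\dv\sigma_\e(t)=0$ and $\sigma_\e(t)-\e A_0Eu_\e(t)\in K$ a.e.\ in $\Om$.
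\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:onesided} with $\theta=0$. Put $\xi=Eu_\e(t)$ and $D=A_\e(t)-\e A_0$. We must show that $G(D\xi)\leq2\kappa$. Where $\Theta_\e(t)=0$ we have $D=0$ by (H1). Elsewhere $D>0$ by (H3).

Fix $\nu$, $s\in(0,1)$ and a measurable set $U\subset\{\Theta_\e(t)>0\}$. Use \eqref{eq:onesided} with $v=u_\e(t)$, $\theta=s\mathbf 1_U$, and $A'=L_\e(A_\e(t);s,B(\nu))$ in $U$, $A'=A_\e(t)$ outside $U$. Since $U$ is arbitrary,
\[
\big(A_\e(t)-L_\e(A_\e(t);s,B(\nu))\big)\xi:\xi\leq2\kappa s/\e\quad\text{a.e. in }\{\Theta_\e(t)>0\}.
\]
Divide by $s$ and let $s\to0$ along a sequence. This gives $\e D\xi:\xi+B(\nu)D\xi:D\xi\leq2\kappa$. It remains to let $\nu$ range over a countable dense set.
\end{proof}

\section{The limit quasi-static evolution}\label{sec:limit}

\subsection{Uniform bounds and compactness}
Set $\lambda_\e=1+\theta_\e(T)/\e\le 2/\e$. By (H1) and monotonicity,
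\begin{equation}\label{eq:dom}
A_1^{-1}\leq A_\e(t)^{-1}\leq C\lambda_\e\,{\rm Id}.
\end{equation}

\begin{prop}\label{prop:bounds}
For all $\e$ and $t$,
\[
\|\lambda_\e\|_{L^1}+\|\sigma_\e(t)\|+\|u_\e(t)\|_{BD}+\sqrt\e\,\|u_\e(t)\|_{H^1}\leq C.
\]
\end{prop}

\begin{proof}
Taking $\theta=0$ and $v=w(t)$ in the two minimality conditions bounds $\E_\e(0)$ and $\la\sigma_\e(t),Eu_\e(t)\ra$. Since $\e A_0\leq A_\e\leq A_1$, this bounds $\|\sigma_\e(t)\|$ and $\sqrt\e\|Eu_\e(t)\|$. The energy balance then bounds $\E_\e(T)$, hence $\|\lambda_\e\|_{L^1}$. Finally, \eqref{eq:dom} and the Cauchy--Schwarz inequality give $\|Eu_\e\|_{L^1}^2\leq C\|\lambda_\e\|_{L^1}\la\sigma_\e,Eu_\e\ra$.
\end{proof}

\begin{prop}\label{prop:compact}
Along a sequence $\e\searrow0$ independent of $t$, the three convergences of Theorem \ref{thm:general} hold. Moreover $\mu$ is non-decreasing, $\sigma(t)\in\K$, and $Eu_\e(t)\LL^N\wto e(t)\LL^N+p(t)$ weakly* in $\M(\Ob;\EE)$. With $l(t):=\mu(t)(\Ob)$,
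\begin{equation}\label{eq:energy}
\E_\e(t)\to\E(t):=\frac12\la\sigma(t),f(t)\ra+\kappa l(t)=\E(0)+\int_0^t\la\sigma,\dot f\ra\,ds.
\end{equation}
\end{prop}

\begin{proof}
For $(F,\phi)$ in the separable space $L^2(\Om;\EE)\times C(\Ob;\EE)$, let
\[
J_\e^t(F,\phi)=\min_{v\in H^1_0(\Om)}\big\{\la A_\e(t)(F+Ev),F+Ev\ra-2\la\phi,Ev\ra\big\}.
\]
This quadratic form is non-increasing in $t$. It lies between $2\la\phi,F\ra-\la A_\e(t)^{-1}\phi,\phi\ra$ and $\la A_1F,F\ra$, so $|J^t_\e(F,\phi)|\leq C(\|F\|^2+\|\phi\|_\infty^2)$. Apply Helly's theorem on a countable dense set. We obtain a sequence along which the forms $J_\e^t$, and hence their polar bilinear forms, converge pointwise for every $t$. The polar form at $(f(t),0)$ and $(F,\phi)$ equals
\[
\la\sigma_\e(t),F\ra-\la\phi,Eu_\e(t)-f(t)\ra.
\]
Thus $\sigma_\e(t)$ converges weakly in $L^2$, and $Eu_\e(t)$ weakly* in $\M(\Ob;\EE)$.

The functions $u_\e(t)-w(t)$, extended by zero, are precompact in $L^1(\R^N)$. A compactly supported function is determined by its strain, so they converge. This defines $u(t)$ and identifies the limit of $Eu_\e(t)\LL^N$ as $e(t)\LL^N+p(t)$. Another application of Helly's theorem gives $\mu$.

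Since $\e A_0Eu_\e(t)\to0$ in $L^2$, Proposition \ref{prop:polar} yields $\sigma(t)\in\K$. Finally $\la\sigma_\e,Eu_\e\ra=\la\sigma_\e,f\ra$, so \eqref{eq:energy} follows by dominated convergence.
\end{proof}

From now on $\e$ ranges over this sequence. We have $\lambda_\e\LL^N\wto\lambda:=\LL^N+\mu(T)$, and all traces are taken with respect to $\lambda$.

\subsection{The effective compliance}
The following construction is a Hilbert space version of the usual compactness argument for quadratic energies. Homogenization with $L^1$-bounded coefficients requires an adapted div-curl lemma, see for instance \cite{BC}. Here that role is played by the proof of Proposition \ref{prop:const}, which uses the compactness of $\sqrt\e\,u_\e$ already exploited in \cite{BIR}.

Call a sequence \emph{moderate} if it has the form $g_\e+\sqrt\e\,h_\e$, with $(g_\e)$ bounded in $L^\infty$ and $(h_\e)$ bounded in $L^2$. Let $\X$ be the space of sequences $\bs\tau=(\tau_\e)$ of $\EE$-valued fields such that $(\tau_\e)$ and $(\dv\tau_\e)$ are moderate. Let $\X_0\subset\X$ consist of those which tend to $0$ weakly in $L^2$. Both spaces are stable under multiplication by Lipschitz functions. We regard $X$ as the subspace of $\X$ made of constant sequences with values in $X$.

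Fix a free ultrafilter $\mathcal U$ on the set of indices $\e$, and put
\[
q_t(\bs\tau,\bs\tau')=\lim_{\mathcal U}\la A_\e(t)^{-1}\tau_\e,\tau'_\e\ra .
\]
This is finite by \eqref{eq:dom}, because $\|\lambda_\e\|_{L^1}\le C$ and $\e\lambda_\e\leq2$. Let $H_t$ be the Hilbert space obtained from $(\X,q_t)$ by taking the quotient by null vectors and completing. Let $\Pi_t$ be the orthogonal projection of $H_t$ onto $\X_0^\perp$. For $\tau,\tau'\in X$ define
\[
Q_t(\tau,\tau')=q_t(\Pi_t\tau,\Pi_t\tau').
\]
We write $Q_t(\tau)$ for $Q_t(\tau,\tau)$, and similarly for other bilinear forms. Thus $Q_t(\tau)=\inf_{\bs\zeta\in\X_0}q_t(\tau+\bs\zeta)$.

\begin{prop}\label{prop:repr}
There are admissible measures $M(t)=m(t)\lambda$, non-decreasing in $t$, with $0\leq m(t)\leq C\,{\rm Id}$, such that for all $\tau,\tau'\in X$
\begin{equation}\label{eq:repr}
Q_t(\tau,\tau')=\la A_1^{-1}\tau,\tau'\ra+M_t[\tau,\tau'],\qquad M_t[\tau,\tau']:=(M(t)\tau:\tau')(\Ob).
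\end{equation}
Moreover, Lipschitz fields are dense in $X$ for the seminorm $Q_t^{1/2}$.
\end{prop}

\begin{proof}
By \eqref{eq:dom}, weak lower semicontinuity and monotonicity, for $s\leq t$ and Lipschitz $\phi$ we have
\begin{equation}\label{eq:Qbounds}
\la A_1^{-1}\phi,\phi\ra\leq Q_s(\phi)\leq Q_t(\phi)\leq C\int_{\Ob}|\phi|^2d\lambda.
\end{equation}
Multiplication by a scalar Lipschitz function $\varphi$ extends to a bounded symmetric operator on $H_t$ which preserves $\X_0$. It therefore commutes with $\Pi_t$, and
\begin{equation}\label{eq:local}
Q_t(\varphi\tau,\tau')=Q_t(\tau,\varphi\tau').
\end{equation}
For $\eta,\eta'\in\EE$, the linear form $\varphi\mapsto Q_t(\varphi\eta,\eta')$ is continuous in $L^2(\lambda)$. Hence it equals $\int\varphi\,\gamma_t\eta:\eta'\,d\lambda$ for an operator-valued function $\gamma_t$. By \eqref{eq:local}, $\gamma_t$ is symmetric and $Q_t(\phi,\phi')=\int\gamma_t\phi:\phi'\,d\lambda$ for all Lipschitz $\phi,\phi'$. Put $M(t)=\gamma_t\lambda-A_1^{-1}\LL^N$. Its monotonicity and the bounds on $m(t)$ follow from \eqref{eq:Qbounds}.

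Now let $\hat\tau$ be a trace of $\tau\in X$. By Mazur's lemma, some regularization $(\tau^j)$ converges to $\hat\tau$ strongly in $L^2(\lambda)$. Fix $i$. For each $j$ we have $\int|\tau^i-\tau^j|^2\lambda_\e\,dx\to\int|\tau^i-\tau^j|^2d\lambda$. We can thus choose $j(\e)\to\infty$ so slowly that
\[
\int_\Om|\tau^i-\tau^{j(\e)}|^2\lambda_\e\,dx\to\int_{\Ob}|\tau^i-\hat\tau|^2d\lambda.
\]
The sequence $(\tau-\tau^{j(\e)})$ belongs to $\X_0$. Hence $Q_t(\tau^i-\tau)\leq C\int|\tau^i-\hat\tau|^2d\lambda$, which tends to $0$ as $i\to\infty$. This proves the density statement, and shows that $Q_t(\tau,\tau')=\int\gamma_t\hat\tau:\hat\tau'\,d\lambda$ for all choices of traces. Taking $\tau'$ Lipschitz, we see that $\gamma_t\hat\tau$ does not depend on the trace. Since $\hat\tau=\tau$ holds $\LL^N$-a.e., $M(t)$ is admissible and \eqref{eq:repr} follows.
\end{proof}

\begin{prop}\label{prop:const}
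For all $t$, the sequence $\bs\sigma(t)=(\sigma_\e(t))$ belongs to $\X$ and equals $\Pi_t\sigma(t)$ in $H_t$. Moreover $p(t)=M(t)\sigma(t)$, and every divergence-free $\tau\in X$ satisfies
\begin{equation}\label{eq:equil}
Q_t(\sigma(t),\tau)=\la f(t),\tau\ra,\qquad\int_{\Ob}\hat\tau:dp(t)=M_t[\sigma(t),\tau]=\la f(t)-e(t),\tau\ra.
\end{equation}
\end{prop}

\begin{proof}
Propositions \ref{prop:polar} and \ref{prop:bounds} give $\bs\sigma(t)\in\X$, so that $\bs\sigma(t)-\sigma(t)\in\X_0$. Let $\bs\zeta\in\X_0$. Write $\dv\zeta_\e=g_\e+\sqrt\e\,h_\e$ as above, and $v_\e=u_\e(t)-w(t)$. Then
\[
\la A_\e(t)^{-1}\sigma_\e(t),\zeta_\e\ra=\la f(t),\zeta_\e\ra-\int_\Om v_\e\cdot g_\e\,dx-\int_\Om\sqrt\e\,v_\e\cdot h_\e\,dx.
\]
The first term tends to $0$. So does the second, because $v_\e$ converges in $L^1$ and $g_\e\wto0$ weakly* in $L^\infty$. So does the third, because $\sqrt\e\,v_\e$ is bounded in $H^1_0$ and tends to $0$ in $L^1$, hence in $L^2$. Therefore $\bs\sigma(t)\perp\X_0$, that is, $\bs\sigma(t)=\Pi_t\sigma(t)$.

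Consequently $Q_t(\sigma(t),\tau)=\lim_{\mathcal U}\la Eu_\e(t),\tau\ra$ for all $\tau\in X$. For Lipschitz $\tau$ this gives $M(t)\sigma(t)=p(t)$, by Proposition \ref{prop:compact} and \eqref{eq:repr}. For divergence-free $\tau$ it gives \eqref{eq:equil}.
\end{proof}

We now bound $M$ in terms of $\mu$, using trial fields of Hashin--Shtrikman type \cite{HS,AK}.

\begin{prop}\label{prop:HS}
Let $\eta_1,\dots,\eta_r\in\EE$ and $g=\max_\nu\sum_iB(\nu)\eta_i:\eta_i$. Then $\sum_iM(t)\eta_i:\eta_i\leq g\,\mu(t)$. In particular $M(t)\eta:\eta\leq G(\eta)\mu(t)$, and in the scalar case $a_0\tr M(t)\leq\mu(t)$.
\end{prop}

\begin{proof}
We omit $t$ from $\theta_\e$, $\Theta_\e$ and $A_\e$. Let $\varphi$ be a Lipschitz function. Let $z_\e^i\in H^1_0(\Om)$ solve $\dv(A_0Ez_\e^i-\theta_\e\varphi\eta_i)=0$, and set
\begin{equation}\label{eq:trial}
\tau_\e^i=\Theta_\e\varphi\eta_i+A_0Ez_\e^i.
\end{equation}
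Extend $z^i_\e$ and $\theta_\e\varphi$ by zero. At frequency $y$, the Fourier transform of $Ez_\e^i$ has the form $a\odot y$ with $a$ complex. Plancherel's identity and the definition of $B$ thus give
\[
\la A_0Ez_\e^i,Ez_\e^i\ra=2\la\theta_\e\varphi\eta_i,Ez_\e^i\ra-\la A_0Ez_\e^i,Ez_\e^i\ra\leq\int_{\R^N}|\widehat{\theta_\e\varphi}(y)|^2B\big(\tfrac y{|y|}\big)\eta_i:\eta_i\,dy.
\]
Summing over $i$, we get
\begin{equation}\label{eq:planch}
\sum_i\la A_0Ez_\e^i,Ez_\e^i\ra\leq g\int_\Om\theta_\e^2\varphi^2dx.
\end{equation}
In particular, $\tau_\e^i-\varphi\eta_i$ is divergence-free with $L^2$ norm $O(\sqrt\e)$. It therefore defines an element of $\X_0$.

At a.e.\ point, (H3) gives $A_\e\geq\e A_0+\Theta_\e R^{-1}$, where $R=(A_1-\e A_0)^{-1}+\frac{\theta_\e}\e B$ for some $B\in\mathcal B$. Maximizing the two resulting parts of $2\tau_\e^i:\xi-A_\e\xi:\xi$ separately in $\xi$, we find
\[
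A_\e^{-1}\tau_\e^i:\tau_\e^i\leq\frac1\e A_0Ez_\e^i:Ez_\e^i+\Theta_\e\varphi^2R\eta_i:\eta_i.
\]
Sum over $i$, use $\sum_iB\eta_i:\eta_i\leq g$, and integrate. By \eqref{eq:planch} and the identity $\theta_\e^2+\Theta_\e\theta_\e=\theta_\e$, we obtain in the limit
\begin{equation}\label{eq:HS}
\sum_iQ_t(\varphi\eta_i)\leq\sum_iq_t(\bs\tau^i)\leq\sum_i\int_\Om\varphi^2A_1^{-1}\eta_i:\eta_i\,dx+g\int_{\Ob}\varphi^2d\mu(t).
\end{equation}
Since $\varphi$ is arbitrary, the claim follows from \eqref{eq:repr}. For the last assertion take $\eta_i=\be_i$, so that $g=1/a_0$.
\end{proof}

\subsection{Initial time of the evolution}
By Proposition \ref{prop:HS}, $M(t)\tau:\tau\leq2\kappa\mu(t)$ for all $\tau\in\K$. By \eqref{eq:energy} and \eqref{eq:equil},
\begin{equation}\label{eq:EQ}
\E(t)=\tfrac12Q_t(\sigma(t))+\kappa l(t).
\end{equation}
Expanding the square and using \eqref{eq:repr} and \eqref{eq:equil}, we deduce that
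\begin{equation}\label{eq:gap}
2\big(\E(t)-\F(t)\big)=Q_t\big(\sigma(t)-\sigma_{\rm H}(t)\big)+\big(2\kappa l(t)-M_t[\sigma_{\rm H}(t)]\big).
\end{equation}
Both terms on the right are non-negative. The next lemma is the upper bound of the static problem, which is proved in \cite{BIR,B} for isotropic materials.

\begin{lem}\label{lem:initial}
One has $\E(0)\leq\F(0)$.
\end{lem}

\begin{proof}
Let $\overline W(\xi)=\max_{\tau\in K}\{\tau:\xi-\frac12A_1^{-1}\tau:\tau\}$. Given $\xi\in\EE$, let $\tau$ be the maximizer. Then $\xi-A_1^{-1}\tau$ is normal to $K$ at $\tau$. Since $G(0)<2\kappa$ and $\partial G(\tau)=\{2B\tau:B\in\mathcal B,\ B\tau:\tau=G(\tau)\}$, there are $\beta\geq0$ and $B\in\mathcal B$ such that
\[
\xi=(A_1^{-1}+\beta B)\tau,\qquad\beta B\tau:\tau=2\kappa\beta.
\]
As $\e\to0$ we have $L_\e(A_1;\e\beta,B)\to(A_1^{-1}+\beta B)^{-1}$. Hence
\[
\tfrac12L_\e(A_1;\e\beta,B)\xi:\xi+\kappa\beta\to\tfrac12\tau:\xi+\kappa\beta=\overline W(\xi).
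\]
Let $v\in w(0)+H^1_0(\Om)$, and let $\xi$ now be a simple function. On each of its level sets choose $\theta=\e\beta$ and $A'=L_\e(A_1;\e\beta,B)$ as above. Initial minimality and $A'\le A_1$ give
\[
\E(0)\leq\int_\Om\overline W(\xi)\,dx+C\|Ev-\xi\|\,(\|Ev\|+\|\xi\|).
\]
Letting $\xi\to Ev$ in $L^2$, we get $\E(0)\leq\int_\Om\overline W(Ev)\,dx$. The functional $\xi\mapsto\int_\Om\overline W(\xi)\,dx$ is convex and continuous on $L^2$. Its conjugate is $\frac12\la A_1^{-1}\tau,\tau\ra$ on $K$-valued fields and $+\infty$ otherwise. By Fenchel--Rockafellar duality \cite[Chapter III]{ET}, the infimum over $v$ is therefore $\F(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The convergences and assertions i--iv are contained in Propositions \ref{prop:compact}--\ref{prop:HS}. Lemma \ref{lem:initial} and \eqref{eq:gap} give $\E(0)=\F(0)$, $\sigma(0)=\sigma_{\rm H}(0)$ and $M_0[\sigma(0)]=2\kappa l(0)$. Since $M(0)\sigma(0):\sigma(0)\leq2\kappa\mu(0)$, this proves vi. Assertion v follows from \eqref{eq:energy} and \eqref{eq:EQ}.
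\end{proof}

\subsection{Regularity of the evolution and flow rule}
Until the end of Section \ref{sec:balance} we are in the scalar case. The symbol $\Delta$ denotes the increment between two times $s\leq t$. In particular $\Delta\sigma=\sigma(t)-\sigma(s)$ and $\Delta M[\cdot,\cdot]=M_t[\cdot,\cdot]-M_s[\cdot,\cdot]=Q_t-Q_s$. Since $\Delta M\geq0$,
\begin{equation}\label{eq:tracebound}
|\Delta M[\tau,\tau']|\leq k^2\tr\Delta M(\Ob)\qquad\text{for }\tau,\tau'\in\K.
\end{equation}
The following identity extends a one-dimensional computation of \cite[Section 4.4]{B}.

\begin{lem}
For $0\leq s\leq t\leq T$,
\begin{equation}\label{eq:key}
Q_t(\Delta\sigma)+\big(2\kappa\Delta l-\Delta M[\sigma(s)]\big)=2\int_s^t\la\sigma(r)-\sigma(s),\dot f(r)\ra\,dr.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:equil}, \eqref{eq:energy} and \eqref{eq:EQ},
\begin{align*}
Q_t(\Delta\sigma)&=Q_t(\sigma(t))-2\la f(t),\sigma(s)\ra+Q_s(\sigma(s))+\Delta M[\sigma(s)],\\
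2\kappa\Delta l&=2\int_s^t\la\sigma,\dot f\ra\,dr-Q_t(\sigma(t))+Q_s(\sigma(s)).
\end{align*}
Add these equalities and use $Q_s(\sigma(s))=\la f(s),\sigma(s)\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
\emph{Step 1: the trace bound is attained.} By \eqref{eq:equil} and \eqref{eq:tracebound},
\[
a_1^{-1}\|\Delta\sigma\|^2\leq Q_s(\Delta\sigma)=\la\Delta f,\Delta\sigma\ra-\Delta M[\sigma(t),\Delta\sigma]\leq C\|\Delta f\|+2k^2\tr\Delta M(\Ob).
\]
Since $\tr M(\cdot)(\Ob)$ is monotone, $\sigma$ is continuous in $L^2$ outside a countable set of times. Next, \eqref{eq:key} and \eqref{eq:tracebound} give
\[
2\kappa\Delta l\leq k^2\tr\Delta M(\Ob)+2\int_s^t\la\sigma(r)-\sigma(s),\dot f(r)\ra\,dr.
\]
Sum this inequality over a partition of $[0,t]$. As the mesh tends to $0$, the sum of the integrals tends to $0$ by dominated convergence. Moreover $2\kappa l(0)=M_0[\sigma(0)]\leq k^2\tr M(0)(\Ob)$. We conclude that $l(t)\leq a_0\tr M(t)(\Ob)$. Together with Proposition \ref{prop:HS}, this gives
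\begin{equation}\label{eq:sat}
\mu(t)=a_0\tr M(t),\qquad\text{that is,}\qquad2\kappa\mu(t)=k^2\tr M(t).
\end{equation}

\emph{Step 2: strong convergence.} Consider the fields \eqref{eq:trial} with $\varphi=1$ and $\eta_i=\be_i$. They satisfy $\tau^i_\e\to\be_i$ strongly in $L^2$. By \eqref{eq:sat}, the extreme terms of \eqref{eq:HS} are equal, so $q_t(\bs\tau^i)=Q_t(\be_i)$ for each $i$. This means that $\bs\tau^i=\Pi_t\be_i$ in $H_t$. Since $\Pi_t$ commutes with Lipschitz multipliers, $\Pi_t\phi=\sum_i\phi_i\bs\tau^i$ for every Lipschitz field $\phi$. This sequence converges strongly to $\phi$. By \eqref{eq:dom} and Proposition \ref{prop:const},
\[
\lim_{\mathcal U}\|\sigma_\e(t)-\phi\|^2\leq a_1q_t\big(\bs\sigma(t)-\Pi_t\phi\big)=a_1Q_t(\sigma(t)-\phi).
\]
The right-hand side also bounds $\|\sigma(t)-\phi\|^2$, and it can be made arbitrarily small by Proposition \ref{prop:repr}. Hence $\lim_{\mathcal U}\|\sigma_\e(t)-\sigma(t)\|=0$. These numbers do not depend on $\mathcal U$, and $\mathcal U$ is an arbitrary free ultrafilter. They therefore tend to $0$.

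\smallskip
\emph{Step 3: absolute continuity.} By \eqref{eq:tracebound} and \eqref{eq:sat}, both terms on the left of \eqref{eq:key} are non-negative. Let $S=\sup_{r\in[s,t]}\|\sigma(r)-\sigma(s)\|$. Applying \eqref{eq:key} on each interval $[s,r]$ gives $S^2\leq2a_1S\,\omega(s,t)$. Hence $S\leq2a_1\omega(s,t)$, and
\begin{equation}\label{eq:est}
Q_t(\Delta\sigma)+\big(2\kappa\Delta l-\Delta M[\sigma(s)]\big)\leq4a_1\omega(s,t)^2.
\end{equation}
Now \eqref{eq:energy} gives $\Delta l\leq C\omega(s,t)$. By monotonicity and \eqref{eq:sat}, the same bound holds for the total variations of $\Delta\mu$ and $\Delta M$. Next,
\begin{equation}\label{eq:split}
\Delta p=\Delta M\,\sigma(s)+M(t)\Delta\sigma.
\end{equation}
The first measure is bounded by $k\tr\Delta M$. Since $m(t)\leq C\,{\rm Id}$, the density of the second has $L^2(\lambda)$ norm at most $CQ_t(\Delta\sigma)^{1/2}\leq C\omega(s,t)$. Thus $|\Delta p|(\Ob)\leq C\omega(s,t)$. Finally, the extension by zero of $u-w$ has gradient $p+(e-f)\LL^N$. Poincar\'e's inequality gives $\|\Delta(u-w)\|_{BV}\leq C\omega(s,t)$, which completes the proof of viii.

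\smallskip
\emph{Step 4: the Griffith law.} Fix $s\in(0,T)$ at which $\omega(0,\cdot)$, $f$ and $\sigma$ are differentiable, and $M$ and $p$ are weakly* differentiable. Put $\varrho=\tr\dot M(s)=\dot\mu(s)/a_0$. This measure may be singular with respect to $\lambda$. Let $t=s+h$ with $h>0$. By \eqref{eq:est},
\begin{equation}\label{eq:rate}
h^{-1}\Delta M[\sigma(s)]\to k^2\varrho(\Ob)\qquad\text{as }h\to0.
\end{equation}
By Step 3, along a sequence $h\to0$, the density of $h^{-1}M(t)\Delta\sigma$ converges weakly in $L^2(\lambda)$ to some $r$, and $h^{-1}\Delta(u-w)$ converges in $L^1(\Om)$ to some $v$. By \eqref{eq:split},
\[
h^{-1}\Delta M\,\sigma(s)\wto\pi:=\dot p(s)-r\lambda.
\]
Since $|\Delta M\,\sigma(s)|\leq k\tr\Delta M$, we can write $\pi=\tilde\sigma\varrho$ with $|\tilde\sigma|\leq k$.

For Lipschitz $\phi$ we have $\int\phi\cdot dp=\la f-e,\phi\ra-\int_\Om(u-w)\dv\phi\,dx$ at all times. Hence
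\[
\int_{\Ob}\phi\cdot d\dot p(s)=\la\dot f(s)-\dot e(s),\phi\ra-\int_\Om v\dv\phi\,dx.
\]
Let $(\sigma^j)$ be a $K$-valued regularization of $\sigma(s)$, and let $\hat\sigma$ be any of its weak* cluster points in $L^\infty(\lambda)$. We take $\phi=\sigma^j$, and then use \eqref{eq:equil}, \eqref{eq:split} and \eqref{eq:rate}:
\begin{align*}
\lim_j\int_{\Ob}\sigma^j\cdot d\dot p(s)&=\la\dot f(s)-\dot e(s),\sigma(s)\ra\\
&=\lim_h\frac1h\int_{\Ob}\hat\sigma\cdot d\Delta p=k^2\varrho(\Ob)+\int_{\Ob}\hat\sigma\cdot r\,d\lambda.
\end{align*}
As the cluster point is arbitrary, $\int\sigma^j\cdot\tilde\sigma\,d\varrho\to k^2\varrho(\Ob)$. Since $|\sigma^j|\leq k$ and $|\tilde\sigma|\leq k$, it follows that $|\tilde\sigma|=k$ holds $\varrho$-a.e., and that
\[
\int_{\Ob}|\sigma^j-\tilde\sigma|^2d\varrho\leq2\int_{\Ob}(k^2-\sigma^j\cdot\tilde\sigma)\,d\varrho\to0.
\]

\emph{Step 5: the flow rule.} Divide the Cauchy--Schwarz inequality $\Delta M[\sigma(s),\sigma^j]^2\leq\Delta M[\sigma(s)]\,\Delta M[\sigma^j]$ by $h^2$. Let $h\to0$, and then $j\to\infty$. Writing $\dot M(s)=Z\varrho$, with $Z\geq0$ and $\tr Z=1$, we get
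\[
\big(k^2\varrho(\Ob)\big)^2\leq k^2\varrho(\Ob)\int_{\Ob}Z\tilde\sigma\cdot\tilde\sigma\,d\varrho.
\]
But $Z\tilde\sigma\cdot\tilde\sigma\leq k^2$, with equality only if $Z=\tilde\sigma\otimes\tilde\sigma/k^2$. Since $\dot c=\dot M$, this proves ix.
\end{proof}

\section{The energy balance of perfect plasticity}\label{sec:balance}

The field $\sigma_{\rm H}(t)$ is the $L^2$ projection of $a_1f(t)$ onto $\K$, so it is absolutely continuous in time. By \eqref{eq:hencky}, $\Delta\F$ lies between $\la\sigma_{\rm H}(s),\Delta f\ra$ and $\la\sigma_{\rm H}(t),\Delta f\ra$. Hence $\F$ is absolutely continuous with $\dot\F=\la\sigma_{\rm H},\dot f\ra$, and
\begin{equation}\label{eq:gap2}
\E(t)-\F(t)=\int_0^t\la\sigma-\sigma_{\rm H},\dot f\ra\,ds.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:criterion}: equivalence of {\rm(a)--(d)}]
\emph{(a) implies (b).} Let $\tau\in\K$ and $s\leq t$. By \eqref{eq:equil} and \eqref{eq:plast},
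\[
\la\Delta(f-e),\tau\ra\leq k|\Delta p|(\Ob)\leq k\,\mathcal V(p;s,t)=\int_s^t\la\dot f-\dot e,\sigma\ra\,dr.
\]
Differentiating, we see that $\sigma$ solves \eqref{eq:PR}.

\smallskip
\emph{(b) implies (c).} Let $s\in(0,T)$ be a Lebesgue point of $\dot f$ at which $\sigma$ is differentiable and \eqref{eq:PR} holds. Testing with $\tau=\sigma(s\pm h)$ gives $\la\dot f(s),\dot\sigma(s)\ra=\|\dot\sigma(s)\|^2/a_1$. For $t=s+h$, identity \eqref{eq:key} then yields
\[
M_t[\Delta\sigma]\leq2\int_s^t\la\sigma(r)-\sigma(s),\dot f(r)\ra\,dr-\frac{\|\Delta\sigma\|^2}{a_1}=o(h^2).
\]
The function $\delta(t)=2\kappa l(t)-M_t[\sigma(t)]$ is absolutely continuous by \eqref{eq:equil}, and $\delta(0)=0$. By \eqref{eq:est} and the Cauchy--Schwarz inequality,
\[
\Delta\delta=\big(2\kappa\Delta l-\Delta M[\sigma(s)]\big)-M_t[\Delta\sigma,\sigma(t)+\sigma(s)]=o(h).
\]
Thus $\delta\equiv0$. For all $t$ and $\tau\in\K$, it follows that
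\[
\la f(t)-e(t),\tau\ra=M_t[\sigma(t),\tau]\leq2\kappa l(t)=\la f(t)-e(t),\sigma(t)\ra.
\]
This is the optimality condition of \eqref{eq:hencky}.

\smallskip
\emph{(c) implies (d).} By \eqref{eq:gap2}, \eqref{eq:gap} and \eqref{eq:sat}, we have $M_t[\sigma(t)]=k^2\tr M(t)(\Ob)$. Choose a $K$-valued trace $\hat\sigma(t)$ for each $t$. Then $|\hat\sigma(t)|=k$ holds $\mu(t)$-a.e., and
\[
a_0M(t)=k^{-2}\hat\sigma(t)\otimes\hat\sigma(t)\,\mu(t).
\]
Let $n$ be a Borel unit field equal to $\hat\sigma(T)/k$, $\mu(T)$-a.e. Since $M(t)\leq M(T)$, we have $\hat\sigma(t)=\pm kn$, $\mu(t)$-a.e. This gives the formula for $M(t)$.

It remains to determine the sign. For $s\leq t\leq t'$, \eqref{eq:est} gives
\[
\frac{4k^2}{a_0}\,\mu(s)\big(\{\hat\sigma(t)\neq\hat\sigma(t')\}\big)=M_s[\sigma(t')-\sigma(t)]\leq4a_1\omega(t,t')^2.
\]
Sum over a partition of $[s,T]$ and let the mesh tend to $0$. We obtain $\hat\sigma(s)=\hat\sigma(T)=kn$, $\mu(s)$-a.e. Hence $a_0p(s)=kn\mu(s)$.

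\smallskip
\emph{(d) implies (a).} Comparing (d) with $p=M\sigma$ gives $n\cdot\hat\sigma(t)=k$, and so
\begin{equation}\label{eq:frozen}
\hat\sigma(t)=kn\qquad\mu(t)\text{-a.e.}
\end{equation}
Thus $\E(t)=\frac{a_1}2\|e(t)\|^2+2\kappa l(t)$. Moreover $k\mathcal V(p;0,t)=2\kappa(l(t)-l(0))$, because $\mu$ is non-decreasing. So \eqref{eq:plast} follows from \eqref{eq:energy}.
\end{proof}

Assume now that $w(t,x)=\xi(t)\cdot x+b(t)$ on $\partial\Om$. Then $\xi(t)$ is the mean value of $f(t)$, and $\la f(t),\psi\ra=\la\xi(t),\psi\ra$ for divergence-free $\psi$. Hence $\sigma_{\rm H}(t)$ is constant in space, equal to the projection $\tau(t)$ of $a_1\xi(t)$ onto $K$. We first show that the response is elastic as long as $a_1\xi$ remains in $K$. This requires an argument, since $a_1\xi$ may move along $\partial K$.

\begin{lem}\label{lem:elastic}
If $a_1|\xi|\leq k$ on $[0,t_0]$, then $\sigma=\sigma_{\rm H}$ on $[0,t_0]$.
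\end{lem}

\begin{proof}
On $[0,t_0]$ we have $\tau=a_1\xi$. Put $d=\sigma-\tau$, $\overline M(t)=M(t)(\Ob)$ and $P={\rm Id}-k^{-2}\tau\otimes\tau$, so that $0\leq P\leq{\rm Id}$. For divergence-free $\psi\in X$, let $Y_t(\psi)=(M(t)\psi)(\Ob)\in\R^N$. By \eqref{eq:repr} and \eqref{eq:equil},
\begin{equation}\label{eq:Y}
Q_t(d(t),\psi)=-\tau(t)\cdot Y_t(\psi).
\end{equation}
Since $d(0)=0$, the choice $\psi=\tau(0)$ gives $2\kappa l(0)=M_0[\sigma(0)]=0$. Hence $M(0)=0$.

The constant field $\psi=\dot\tau(t)$ in \eqref{eq:Y} gives $\la d,\dot\xi\ra=-\dot\tau\cdot Y_t(d)-\overline M\tau\cdot\dot\tau$. On the other hand, \eqref{eq:gap} and \eqref{eq:gap2} read
\[
Q_t(d(t))+k^2\tr\big(P(t)\overline M(t)\big)=2\int_0^t\la d,\dot\xi\ra\,ds.
\]
Since $k^2\tr(\dot P\,\overline M)=-2\overline M\tau\cdot\dot\tau$, we deduce that
\begin{equation}\label{eq:rel}
Q_t(d(t))+R(t)=-2\int_0^t\dot\tau(s)\cdot Y_s(d(s))\,ds,\qquad R(t):=k^2\int_0^t\tr\big(P\dot{\overline M}\big)\,ds\geq0.
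\end{equation}
Let $y(t)=\max_{s\leq t}\{Q_s(d(s))+R(s)\}$. We claim that
\begin{equation}\label{eq:claim}
|Y_t(\psi)|\leq C\,y(t)^{1/2}Q_t(\psi)^{1/2}\qquad\text{for all divergence-free }\psi\in X.
\end{equation}

Fix $\psi$. The functions $Y(s)=Y_s(\psi)$ and $z(s)=M_s[\psi]$ are absolutely continuous and vanish at $0$. The Cauchy--Schwarz inequality for $\Delta M$ shows that, at a.e.\ time, $(\eta\cdot\dot Y)^2\leq(\dot{\overline M}\eta\cdot\eta)\,\dot z$ for all $\eta\in\R^N$. Sum over $\eta=P\be_i$ and use $P^2\leq P$. This gives $|P\dot Y|^2\leq k^{-2}\dot R\,\dot z$, whence
\[
\int_0^t|P\dot Y|\,ds\leq k^{-1}y(t)^{1/2}Q_t(\psi)^{1/2}.
\]
By \eqref{eq:Y}, the same quantity bounds $|Y-PY|=k^{-2}|\tau|\,|\tau\cdot Y|$ on $[0,t]$. Since $PY$ is the primitive of $P\dot Y+\dot PY$ which vanishes at $0$,
\[
|Y(s)|\leq\frac2k\,y(t)^{1/2}Q_t(\psi)^{1/2}+\frac2k\int_0^s|\dot\tau|\,|Y|\,dr\qquad\text{for }s\leq t.
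\]
Gronwall's lemma proves \eqref{eq:claim}.

Taking $\psi=d(t)$ in \eqref{eq:claim} gives $|Y_t(d(t))|\leq Cy(t)$. Then \eqref{eq:rel} yields $y(t)\leq C\int_0^t|\dot\tau|\,y\,ds$. Hence $y\equiv0$ and $d\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}: affine data]
\emph{Necessary condition.} Assume (c) and (d). By \eqref{eq:frozen}, $\tau(t)=kn$ holds $\mu(t)$-a.e. Testing \eqref{eq:equil} with constant fields gives
\[
\xi(t)=\Big(\frac1{a_1}+\frac{l(t)}{a_0\LL^N(\Om)}\Big)\tau(t).
\]
If $a_1|\xi(s)|>k$, then $l(s)>0$, and therefore $\tau(t)=\tau(s)$ for $t\geq s$. Since $l$ is non-decreasing, \eqref{eq:radial} holds.

\smallskip
\emph{Sufficient condition.} Assume \eqref{eq:radial}. If $a_1|\xi|\leq k$ on $[0,T]$, Lemma \ref{lem:elastic} gives (c). Otherwise let $t_0=\inf\{t:a_1|\xi(t)|>k\}$. We have $\E=\F$ on $[0,t_0]$: this is known if $t_0=0$, and follows from Lemma \ref{lem:elastic} and \eqref{eq:gap2} if $t_0>0$. On $[t_0,T]$, the vector $\tau$ is constant, $|\tau|=k$, and $\dot\xi$ is a non-negative multiple of $\tau$. Hence $\la\sigma-\tau,\dot\xi\ra\leq0$ there, and \eqref{eq:gap2} gives $\E\leq\F$ on $[0,T]$. Now (c) follows from \eqref{eq:gap}.
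\end{proof}

\section{Two examples and concluding remarks}\label{sec:ccl}

By \eqref{eq:frozen}, plasticity requires the stress to stop evolving wherever damage has occurred. In a bar this is automatic under monotone loading. In the plane, the stress may be forced to rotate.

\begin{proof}[Proof of Theorem \ref{thm:examples}\,{\rm(1)}]
With $z=x_1+ix_2$, let $h=\operatorname{Re}(z+z^2/8-z^3/24)$. On the unit circle,
\[
h=\phi(x_1)\ \text{ with }\ \phi'(x_1)=\tfrac98+\tfrac12x_1-\tfrac12x_1^2\geq\tfrac18,\qquad\partial_1h=\tfrac98+\tfrac14x_1-\tfrac14x_1^2.
\]
The harmonic function $\partial_1h$ attains its maximum over $\Ob$ at $z=e^{i\pi/3}$, where $|\partial_2h|=\sqrt3/16\neq0$. We can therefore fix $s>0$ such that
\[
a_1s\max_{\Ob}\partial_1h<k<a_1s\max_{\Ob}|\nabla h|.
\]
The field $\gamma=s\nabla h-\sigma_{\rm H}(s)/a_1$ is non-zero, because $a_1s\nabla h\notin\K$.

For divergence-free $\tau$ we have $\la\tau,\nabla h\ra=\int_\Om\phi'(x_1)\,\tau\cdot\be_1\,dx$. Comparing $\sigma_{\rm H}(T)$ with $k\be_1$ in \eqref{eq:hencky}, we get
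\[
T\int_\Om\phi'(x_1)\big(k-\sigma_{\rm H}(T)\cdot\be_1\big)\,dx\leq\frac{k^2\LL^2(\Om)}{2a_1}.
\]
Since $|\sigma_{\rm H}|\leq k$, it follows that $\sigma_{\rm H}(T)\to k\be_1$ in $L^2$ as $T\to\infty$.

Suppose that perfectly plastic limit evolutions exist for arbitrarily large $T\geq s$. For each of them, (c), (d), \eqref{eq:equil} and \eqref{eq:frozen} give
\[
\la\gamma,\sigma_{\rm H}(T)\ra=k|p(s)|(\Ob)=\la\gamma,\sigma_{\rm H}(s)\ra.
\]
Letting $T\to\infty$ in the outer equality gives $\la\gamma,k\be_1\ra=\la\gamma,\sigma_{\rm H}(s)\ra$. Now fix one of these evolutions. By \eqref{eq:equil}, $\be_1\cdot p(s)(\Ob)=|p(s)|(\Ob)$, that is, $p(s)=\be_1|p(s)|$. Since $\nabla h$ is divergence-free, \eqref{eq:equil} finally gives
\[
0<a_1\|\gamma\|^2=\la\gamma,a_1s\nabla h-\sigma_{\rm H}(s)\ra=\int_{\Ob}(a_1s\,\partial_1h-k)\,d|p(s)|\leq0,
\]
a contradiction.
\end{proof}

In elasticity, a shear is relaxed equally well by layers of two different orientations. We mix the two orientations finely, and then apply a load which distinguishes them.

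\begin{proof}[Proof of Theorem \ref{thm:examples}\,{\rm(2)}]
Let $I_1=\be_1\otimes\be_1$, $I_2=\be_2\otimes\be_2$ and $S=\sqrt2\,\be_1\odot\be_2$. This is an orthonormal basis of $\EE$, and $a_0B(\be_i)$ is the orthogonal projection onto the span of $I_i$ and $S$. Take $T=7/4$, $k=\sqrt{2\kappa a_0}$ and $w(t,x)=\xi(t)x$, where
\[
\xi(t)=\frac{2k}{a_1}(1-t)S\quad\text{for }t\leq1,\qquad\xi(t)=\frac{2k}{a_1}(t-1)I_1\quad\text{for }t\geq1.
\]

\emph{Construction.} Put $\alpha=\e a_0$. For small $\e$, define positive numbers $k_\e$, $h_\e$, $\vartheta_\e$, $b_\e$, $k'_\e$ successively by
\begin{gather*}
k_\e^2\Big(\frac1\alpha-\frac1{a_1}\Big)=\frac{2\kappa}\e,\qquad h_\e=\frac{a_1k_\e}{2k},\qquad\frac1{h_\e}=\frac{\vartheta_\e}\alpha+\frac{1-\vartheta_\e}{a_1},\\
b_\e=\vartheta_\e\alpha+(1-\vartheta_\e)a_1,\qquad(k'_\e)^2\Big(\frac1\alpha-\frac1{b_\e}\Big)=\frac{2\kappa(1-\vartheta_\e)}\e.
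\end{gather*}
Then $k_\e\to k$, $k'_\e\to k$, $\vartheta_\e/\e\to a_0/a_1$ and $b_\e\to a_1$. By \eqref{eq:lam}, the laminate $A^{(i)}=L_\e(A_1;\vartheta_\e,B(\be_i))$ has the eigenvalue $h_\e$ on $I_i$ and $S$, and the eigenvalue $b_\e$ on the remaining basis vector. The tensor $L_\e(A^{(2)};r,B(\be_1))$ has the eigenvalue
\[
\beta_\e(r)=\Big(\frac r\alpha+\frac{1-r}{b_\e}\Big)^{-1}
\]
on $I_1$. Let $r_\e(t)=0$ for $t\leq1$. For $t\geq1$, let $r_\e(t)$ be the least $r\geq0$ such that $\beta_\e(r)|\xi(t)|\leq k'_\e$. The function $r_\e$ is Lipschitz and non-decreasing, and $r_\e(t)/\e\to\frac{a_0}{a_1}(2t-3)^+$.

Let $\Om^1_\e=\{x\in\Om:\lfloor x_2/\e\rfloor\text{ is even}\}$ and $\Om_\e^2=\Om\setminus\Om_\e^1$. Set $u_\e=w$ and
\[
(A_\e(t),\Theta_\e(t))=\begin{cases}\big(A^{(1)},\,1-\vartheta_\e\big)&\text{in }\Om^1_\e,\\[2pt]
\big(L_\e(A^{(2)};r_\e(t),B(\be_1)),\,(1-\vartheta_\e)(1-r_\e(t))\big)&\text{in }\Om_\e^2.\end{cases}
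\]
These fields are non-increasing in time. In $\Om_\e^2$,
\[
\Theta_\e(A_\e-\e A_0)^{-1}=(A_1-\e A_0)^{-1}+\e^{-1}\big(\vartheta_\e B(\be_2)+(1-\vartheta_\e)r_\e B(\be_1)\big),
\]
and the two weights add up to $1-\Theta_\e$. Hence $A_\e\in\G_{1-\Theta_\e}(\e A_0,A_1)$ by (H2). The stress is $\sigma_\e=(1-t)k_\e S$ for $t\leq1$. For $t\geq1$,
\begin{equation}\label{eq:stripes}
\sigma_\e=(t-1)k_\e I_1\ \text{ in }\Om^1_\e,\qquad\sigma_\e=\min\{b_\e|\xi(t)|,k'_\e\}\,I_1\ \text{ in }\Om^2_\e.
\end{equation}
In both cases it is divergence-free. The definitions of $k_\e$ and $k'_\e$ give
\begin{equation}\label{eq:calib}
\alpha^{-1}|\sigma_\e|^2-A_\e^{-1}\sigma_\e:\sigma_\e\leq2\kappa\Theta_\e/\e\qquad\text{in }\Om.
\end{equation}

\emph{Verification of Definition \ref{def:FG}.} For any Hooke law $A'$ and $v\in w(t)+H^1_0(\Om)$,
\[
\tfrac12\la A'Ev,Ev\ra\geq\la\sigma_\e,\xi\ra-\tfrac12\la(A')^{-1}\sigma_\e,\sigma_\e\ra.
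\]
If $A'\in\G_\theta(\e A_0,A_\e(t))$, this inequality, (H1) and \eqref{eq:calib} give \eqref{eq:onesided}. If $t=0$ and $A'\in\G_\theta(\e A_0,A_1)$, the same inequality and (H1) give
\[
\frac12\la A'Ev,Ev\ra+\frac\kappa\e\int_\Om\theta\,dx\geq\la\sigma_\e(0),\xi(0)\ra-\frac{\|\sigma_\e(0)\|^2}{2a_1}=\E_\e(0).
\]
Finally, the time derivative of the energy density is $\sigma_\e:\dot\xi$, plus, in $\Om_\e^2$, the term
\[
\dot r_\e\Big[\frac{\kappa(1-\vartheta_\e)}\e-\frac{|\sigma_\e|^2}2\Big(\frac1\alpha-\frac1{b_\e}\Big)\Big].
\]
This term vanishes, because $|\sigma_\e|=k'_\e$ in $\Om^2_\e$ whenever $\dot r_\e\neq0$. So the energy balance holds.

\smallskip
\emph{The limit.} Let $3/2<t\leq7/4$. By \eqref{eq:stripes}, $\sigma_\e(t)$ oscillates in equal proportions between two values, which tend to $(t-1)kI_1$ and $kI_1$. Thus no subsequence converges strongly, and
\[
\sigma(t)=\frac t2\,kI_1,\qquad G(\sigma(t))=\frac{t^2}4\,2\kappa<2\kappa,\qquad\mu(t)=\frac{a_0}{a_1}\Big(t-\frac12\Big)\LL^2.\qedhere
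\]
\end{proof}

In this last example the limit stress increases while damage grows. The limit model in elasticity can therefore display hardening, which was observed in \cite[Section 6]{B} to be absent in dimension one.

Two questions are left open. In the scalar case, Theorem \ref{thm:criterion} shows that the condition $\sigma_{\rm PR}=\sigma_{\rm H}$ on the data is necessary for plasticity. We do not know whether it is sufficient for non-affine data, nor whether the limit stress is unique in general. In the vectorial case, Theorem \ref{thm:general} provides no flow rule for $M$. By Theorem \ref{thm:examples}\,(2), such a rule cannot be based on the threshold $\sigma\in\partial K$, and we expect it to involve the oscillations of the stress as additional internal variables.

\end{document}
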